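\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Normal}{\mathcal{N}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\op}{o_{\mathbb{P}}}
\newcommand{\cond}{\xrightarrow{\ d\ }}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\betahat}{\hat{\beta}_{\mathrm{EW}}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{A Short Proof of Inference Without Compatibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Law and Ritov that exponential weighting yields an asymptotically normal estimator of a low-dimensional coefficient in a high-dimensional partially linear model, with no condition on the design. One exponential moment bound controls both the prediction error and its inner product with the noise. The proof works at every fixed temperature and needs no bound on the size of the signal.
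\end{abstract}

\section{Introduction}\label{secintro}

Confidence intervals for a coefficient in a sparse high-dimensional regression are usually built by de-biasing the lasso, as in \citet{javanmard2014}, \citet{vandegeer2014}, and \citet{zhang2014}. The analysis of these methods relies on a compatibility or restricted eigenvalue condition. \citet{law2019} showed that such a condition can be dispensed with. Their setting is the pair of models
\begin{align}\label{eqmodel}
Y = X\beta + \mu + \epsilon, \qquad X = N + H,
\end{align}
where $Y,\mu,\epsilon\in\R^n$ and $X,N,H\in\R^{n\times q}$ with $q$ fixed. Here $\epsilon$ and $H$ are noise, while $\mu$ and the columns of $N$ are close to sparse combinations of the columns of an observed matrix $Z\in\R^{n\times p}$ with $p>n$. They fit $Y$ and $X$ on $Z$ by the exponential weights of \citet{leung2006} and then, in the manner of \citet{robinson1988}, regress residuals on residuals. Their main theorem states that the resulting estimator is asymptotically normal, with the variance of least-squares in the model where $\mu$ and $N$ are known.

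The difficulty is that the same observations are used at every stage. It is not enough to know that the error $e$ of a fit satisfies $\norm{e}^2=\op(\sqrt n)$. One also needs $\zeta^\T e=\op(\sqrt n)$ for noise vectors $\zeta$ on which $e$ depends, and Cauchy--Schwarz gives only $\op(n^{3/4})$. \citet{chernozhukov2018} remove this dependence by cross-fitting. \citet{law2019} instead separate $e$ into bias and variance, divide the models into those that fit well and those that do not, truncate on several high-probability events, and recover the cross terms by polarization.

The contribution of this paper is a proof that needs none of these steps. We make the cross term part of the loss,
\begin{align}\label{eqloss}
L(e) = \tfrac12\norm{e}^2 + |\zeta^\T e|.
\end{align}
The weight of a model with error $e$ carries a factor $\exp(-\norm{e}^2/T)$ for a suitable constant $T$. Half of this exponent pays for the quadratic term of $L$, and the other half absorbs all of the linear terms when we complete the square. What remains is a chi-squared moment generating function. This gives one finite-sample inequality, Proposition \ref{propmain}, from which the theorem follows for every $q$ by expanding two matrix products.

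The closest earlier results concern the squared loss alone. Oracle inequalities in expectation for exponentially weighted projections were proved by \citet{leung2006} and \citet{rigollet2011}. Bounds in deviation were obtained by \citet{alquier2011}, \citet{ariascastro2014}, and \citet{dai2014}, and for sub-Gaussian noise by \citet{montuelle2014}; exponential moment arguments are common in this literature. The individual devices that we use are also known. The comparison of each weight with that of a single good model appears in \citet{ariascastro2014} and \citet{law2019}. Adjoining the true mean to each model is standard in model selection (cf.\ Chapter 2 of \citealp{giraud2015}). Absorbing a linear term into a negative quadratic one is the idea behind the offset complexity of \citet{liang2015}, and we bound a sub-Gaussian quadratic form by the Gaussian randomization of \citet{hsu2012}. Our addition is to apply these devices to the loss \eqref{eqloss} and at an arbitrary temperature. No result from any of these works is assumed below.

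\subsection{Organization of the Paper}

Notation is collected in Section \ref{secnotation}. Section \ref{secbeta} defines the estimator of $\beta$ and states the key inequality and the main theorem, followed by the variant for correlated errors. Section \ref{secvariance} records that the same inequality gives the limit laws for the signal strength and the noise level. All proofs are in Section \ref{secproofs}; the main theorem needs only Section \ref{secproofsmain}.

\subsection{General Notation and Definitions}\label{secnotation}

Dependence on $n$ is left implicit. We write $A_j$ for the $j$th column of a matrix $A$, and $\norm{\cdot}$ for the Euclidean norm of a vector or the operator norm of a matrix. Let $\M_u$ be the set of subsets of $\{1,\dots,p\}$ with $u$ elements, so that $|\M_u|\le p^u$. For $m\in\M_u$, let $P_m$ be the orthogonal projection onto the span of $\{Z_j:j\in m\}$ and put $P_m^\perp=I_n-P_m$.

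\begin{definition}
A sequence of possibly random vectors $f\in\R^n$ is \emph{weakly sparse} with sparsity $s$ if $\min_{m\in\M_s}\norm{P_m^\perp f}^2=\op(\sqrt n)$.
\end{definition}

This includes both versions of weak sparsity at rate $\sqrt n$ in \citet{law2019}, the deterministic one and the one in probability.

\begin{definition}
A centered random vector $\xi$ is \emph{sub-Gaussian} with parameter $K$ if $\E\exp(\lambda^\T\xi)\le\exp(K^2\norm{\lambda}^2/2)$ for every $\lambda$.
\end{definition}

A vector of independent entries with parameter $K$ has parameter $K$. If two vectors have parameters $K_1$ and $K_2$, then their sum has parameter $K_1+K_2$ whatever their dependence, by H\"older's inequality with exponents $(K_1+K_2)/K_1$ and $(K_1+K_2)/K_2$.

\section{Inference for $\beta$}\label{secbeta}

\subsection{The General Case: $q\ge1$}\label{secgeneral}

Given a response $y\in\R^n$, a model size $u$, and a temperature $\alpha>0$, the exponential weights and the fitted values are
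\begin{align}\label{eqweights}
w_m=\frac{\exp(-\norm{P_m^\perp y}^2/\alpha)}{\sum_{k\in\M_u}\exp(-\norm{P_k^\perp y}^2/\alpha)},
\qquad
\hat y=\sum_{m\in\M_u}w_mP_my.
\end{align}
Let $\hat Y$ be the fit of $Y$ with tuning parameters $(u_0,\alpha_0)$, and let $\hat X$ be the matrix whose $j$th column is the fit of $X_j$ with $(u_j,\alpha_j)$. The temperatures $\alpha_0,\dots,\alpha_q$ are arbitrary positive constants. The estimator of \citet{law2019} is
\begin{align*}
\betahat=\big((X-\hat X)^\T(X-\hat X)\big)^{-1}(X-\hat X)^\T(Y-\hat Y),
\end{align*}
with any convention when the inverse does not exist. We take $\beta$ to be fixed, or bounded in $n$, and we work under two assumptions.

\begin{enumerate}[label=(A\arabic*)]
\item\label{assnoise} The rows of $H$ and the entries of $\epsilon$ are mutually independent, and $(H,\epsilon)$ is independent of $(Z,N,\mu)$. Every entry of $H$ and $\epsilon$ is sub-Gaussian with parameter $K$. Each $\epsilon_i$ has variance $\sigma_\epsilon^2$, and each row of $H$ has invertible covariance $\Sigma_H$. The quantities $K$, $\sigma_\epsilon^2$, and $\Sigma_H$ do not depend on $n$.

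\item\label{asssparse} The vectors $N\beta+\mu,N_1,\dots,N_q$ are weakly sparse with sparsities $s_0,s_1,\dots,s_q$. For each $j$, we have $s_j\le u_j$ for large $n$ and $u_j=o(\sqrt n/\log p)$.
\end{enumerate}

The work is done by the following inequality, in which $\zeta$ may depend on $\xi$ in any way.

\begin{proposition}\label{propmain}
Let $Z$ and $f\in\R^n$ be non-random, let $\xi$ and $\zeta$ be sub-Gaussian with parameter $K$, and let $y=f+\xi$. Define $L$ by \eqref{eqloss} and $w_m,\hat y$ by \eqref{eqweights}. Then, for any $u\le p$ and $\alpha>0$, with $T=\max(\alpha,18K^2)$,
\begin{align*}
\E L(\hat y-f)\le\E\sum_{m\in\M_u}w_mL(P_my-f)\le\min_{m\in\M_u}\norm{P_m^\perp f}^2+T\big(u\log(2p)+2\big).
\end{align*}
\end{proposition}

We will use it in the following asymptotic form.

\begin{corollary}\label{cormain}
In Proposition \ref{propmain}, let $K$ and $\alpha$ be fixed, and allow $(Z,f)$ to be random and independent of $(\xi,\zeta)$. If $f$ is weakly sparse with sparsity $s\le u$ and $u=o(\sqrt n/\log p)$, then
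\begin{align*}
\tfrac12\norm{\hat y-f}^2+|\zeta^\T(\hat y-f)|\le\sum_{m\in\M_u}w_mL(P_my-f)=\op(\sqrt n).
\end{align*}
\end{corollary}

We now come to the main theorem, which contains the limit theorems of Sections 2.1 and 2.3 of \citet{law2019}.

\begin{theorem}\label{thmmain}
In the model \eqref{eqmodel}, under assumptions \ref{assnoise} and \ref{asssparse},
\begin{align*}
\sqrt n\,(\betahat-\beta)\cond\Normal_q\big(0,\sigma_\epsilon^2\Sigma_H^{-1}\big).
\end{align*}
In particular, when $q=1$ and the entries of $H$ have variance $\sigma_\eta^2$, the limit is $\Normal(0,\sigma_\epsilon^2/\sigma_\eta^2)$.
\end{theorem}

\begin{remark}
\citet{law2019} further assume that $\norm{\mu}^2$ and $\norm{N_j}^2$ are $O_{\mathbb P}(n)$, that $\mu$ itself is weakly sparse, and that the temperatures exceed certain thresholds. None of this is needed here. Their threshold for $Y$ is $\alpha_0>4K_\epsilon^2$, where $K_\epsilon$ is the parameter of $\epsilon$. However, the noise in the regression of $Y$ on $Z$ is $H\beta+\epsilon$, so their argument as written calls for a larger threshold when $\beta\ne0$. Theorem \ref{thmmain} covers the whole stated range.
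\end{remark}

\begin{remark}
In \citet{law2019}, the noise is assumed independent of $Z$, and the proofs treat the means as fixed given $Z$. Assumption \ref{assnoise} makes this convention explicit. Some such convention is necessary: for $q=1$ and $N=0$, the choice $\mu=n^{-1/3}H$ is weakly sparse, yet it produces the same data as $\mu=0$ with coefficient $\beta+n^{-1/3}$.
\end{remark}

\begin{remark}
The form of the weights enters the proof only through inequality \eqref{eqweightbound} below. This inequality also holds for a data-dependent temperature in $(0,T]$, and for the weights that put all of their mass on a minimizer of $\norm{P_m^\perp y}$. Hence, Theorem \ref{thmmain} remains true for temperatures cross-validated over a bounded grid, and for best subset selection.
\end{remark}

\subsection{Correlated Gaussian Errors}\label{seccorrelated}

Section 2.2 of \citet{law2019} takes $q=1$ and replaces \ref{assnoise} by the following assumption.

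\begin{enumerate}[label=(A\arabic*$^\ast$)]
\item\label{asscorrelated} The vectors $H\sim\Normal_n(0,\sigma_\eta^2I_n)$ and $\epsilon\sim\Normal_n(0,\Sigma_\epsilon)$ and the triple $(Z,N,\mu)$ are mutually independent. Moreover, $\sigma_\eta^2>0$ is fixed, $\norm{\Sigma_\epsilon}=O(1)$, and $\Tr(\Sigma_\epsilon)/n\to\bar d>0$.
\end{enumerate}

Since Proposition \ref{propmain} does not require independent entries, the same proof applies.

\begin{theorem}\label{thmcorrelated}
In the model \eqref{eqmodel} with $q=1$, under assumptions \ref{asscorrelated} and \ref{asssparse},
\begin{align*}
\sqrt n\,(\betahat-\beta)\cond\Normal\big(0,\bar d/\sigma_\eta^2\big).
\end{align*}
\end{theorem}

\section{Inference for $\sigma_\mu^2$ and $\sigma_\epsilon^2$}\label{secvariance}

Now let $q=0$, so that $Y=\mu+\epsilon$, and compute $w_m$ and $\hat Y$ from $Y$ with model size $u$ and any fixed temperature. The signal strength is $\sigma_\mu^2=\E\mu_1^2$, which is the variance of $\mu_1$ when the signal is centered. \citet{law2019} take $\hat\sigma_\mu^2$ to be any one of
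\begin{align}\label{eqthree}
\frac1n\norm{\hat Y}^2,\qquad
\frac1n\sum_{m\in\M_u}w_m\norm{P_mY}^2,\qquad
\frac1n\big(\norm{Y}^2-\norm{Y-\hat Y}^2\big),
\end{align}
and estimate the noise level by $\hat\sigma_\epsilon^2=\norm{Y}^2/n-\hat\sigma_\mu^2$. The assumptions are as follows.

\begin{enumerate}[label=(B\arabic*)]
\item\label{assvarnoise} The entries of $\mu$ are i.i.d.\ from a fixed law with finite fourth moment. The entries of $\epsilon$ are i.i.d.\ from a fixed sub-Gaussian law, and $\epsilon$ is independent of $(Z,\mu)$.
\item\label{assvarsparse} The vector $\mu$ is weakly sparse with sparsity $s\le u$, and $u=o(\sqrt n/\log p)$.
\end{enumerate}

\begin{theorem}\label{thmvariance}
Under assumptions \ref{assvarnoise} and \ref{assvarsparse}, for each choice in \eqref{eqthree},
\begin{align*}
\sqrt n\,(\hat\sigma_\mu^2-\sigma_\mu^2)\cond\Normal\big(0,\var(\mu_1^2)+4\sigma_\mu^2\sigma_\epsilon^2\big),
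\qquad
\sqrt n\,(\hat\sigma_\epsilon^2-\sigma_\epsilon^2)\cond\Normal\big(0,\var(\epsilon_1^2)\big).
\end{align*}
\end{theorem}

\section{Proofs}\label{secproofs}

\subsection{Proofs for Section \ref{secgeneral}}\label{secproofsmain}

\begin{proof}[Proof of Proposition \ref{propmain}]
The first inequality holds because $L$ is convex. For the second, let $S\in\M_u$ attain the minimum and put $r=P_S^\perp f$. Write $e_m=P_my-f$, and let $Q_m$ be the projection onto the span of $f$ and $\{Z_j:j\in m\}$. Then $Q_m$ is non-random, has rank at most $u+1$, and satisfies $Q_me_m=e_m$.

We have $P_m^\perp y=\xi-e_m$ and $\norm{P_S^\perp y}\le\norm{\xi+r}$. Since $w_m\le1$ and $\alpha\le T$, keeping only the term $k=S$ in the denominator of $w_m$ gives
\begin{align}\label{eqweightbound}
w_m\le w_m^{\alpha/T}\le\exp\left(\frac{\norm{\xi+r}^2-\norm{\xi-e_m}^2}{T}\right)
=\exp\left(\frac{R+2\xi^\T e_m-\norm{e_m}^2}{T}\right),
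\end{align}
where $R=\norm{r}^2+2r^\T\xi$. With $v_\pm=2\xi\pm\zeta$, completing the square yields
\begin{align*}
L(e_m)+2\xi^\T e_m-\norm{e_m}^2
=\max_\pm\left((Q_mv_\pm)^\T e_m-\tfrac12\norm{e_m}^2\right)
\le\max_\pm\tfrac12\norm{Q_mv_\pm}^2.
\end{align*}
Therefore, by Jensen's inequality,
\begin{align}\label{eqlogsum}
\sum_mw_mL(e_m)\le T\log\sum_mw_m\exp\left(\frac{L(e_m)}{T}\right)
\le R+T\log\sum_{m,\pm}\exp\left(\frac{\norm{Q_mv_\pm}^2}{2T}\right).
\end{align}
The vectors $v_\pm$ are sub-Gaussian with parameter $3K$, and $9K^2/(2T)\le1/4$. Let $g\sim\Normal_n(0,I_n)$ be independent of $(\xi,\zeta)$. Integrating first over $g$, or first over $v_\pm$, shows that
\begin{align*}
\E\exp\left(\frac{\norm{Q_mv_\pm}^2}{2T}\right)
=\E\exp\left(\frac{v_\pm^\T Q_mg}{\sqrt T}\right)
\le\E\exp\left(\frac{\norm{Q_mg}^2}{4}\right)\le2^{(u+1)/2}.
\end{align*}
Now take expectations in \eqref{eqlogsum}. Since $\E R=\norm{r}^2$, the logarithm is concave, and the last sum has at most $2p^u$ terms, the result is at most
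\[
\norm{r}^2+T\log\big(2p^u\,2^{(u+1)/2}\big)\le\norm{r}^2+T\big(u\log(2p)+2\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cormain}]
The inequality is again the convexity of $L$. Let $W\ge0$ denote the weighted sum, and apply Proposition \ref{propmain} conditionally on $(Z,f)$. Enlarging $m$ cannot increase $\norm{P_m^\perp f}$, so $\E(W\mid Z,f)=\op(\sqrt n)$. For any $t>0$, Markov's inequality and bounded convergence give $\mathbb P(W>t\sqrt n)\le\E\min\{1,\E(W\mid Z,f)/(t\sqrt n)\}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Let $B=\hat X-N$ and $b=\hat Y-(N\beta+\mu)$ be the errors of the fits. The noise in $X_j$ is $H_j$ and the noise in $Y$ is $H\beta+\epsilon$. These vectors and $\epsilon$ are all sub-Gaussian with parameter $K(1+\sum_j|\beta_j|)$. Apply Corollary \ref{cormain} to each of the $q+1$ fits, with $\zeta$ ranging over $H_1,\dots,H_q,\epsilon$. It shows that each of $B_1,\dots,B_q,b$ has squared norm $\op(\sqrt n)$ and has inner product $\op(\sqrt n)$ with each of $H_1,\dots,H_q,\epsilon$. By Cauchy--Schwarz, their inner products with one another are $\op(\sqrt n)$ as well.

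Since $X-\hat X=H-B$ and $Y-\hat Y=(H-B)\beta+(\epsilon-b+B\beta)$, we obtain
\begin{align}\label{eqexpansion}
\begin{aligned}
\sqrt n\,(\betahat-\beta)
&=\left(\frac{(H-B)^\T(H-B)}{n}\right)^{-1}\frac{(H-B)^\T(\epsilon-b+B\beta)}{\sqrt n}\\
&=\left(\frac{H^\T H}{n}+\op(1)\right)^{-1}\left(\frac{H^\T\epsilon}{\sqrt n}+\op(1)\right)
\end{aligned}
\end{align}
whenever the inverse exists. The entries of $H$ and $\epsilon$ have bounded fourth moments. Thus, $H^\T H/n\to\Sigma_H$ in probability by Chebyshev's inequality, and $H^\T\epsilon/\sqrt n\cond\Normal_q(0,\sigma_\epsilon^2\Sigma_H)$ by Lyapunov's Central Limit Theorem. The inverse therefore exists with probability tending to one, and Slutsky's Theorem completes the proof.
\end{proof}

\subsection{Proofs for Section \ref{seccorrelated}}

\begin{proof}[Proof of Theorem \ref{thmcorrelated}]
The vectors $H$ and $\epsilon$ are sub-Gaussian with the bounded parameters $\sigma_\eta$ and $\norm{\Sigma_\epsilon}^{1/2}$, so \eqref{eqexpansion} still holds, and $H^\T H/n\to\sigma_\eta^2$ in probability. Given $\epsilon$, the law of $H^\T\epsilon/\sqrt n$ is $\Normal(0,\sigma_\eta^2\norm{\epsilon}^2/n)$. The variable $\norm{\epsilon}^2/n$ has mean tending to $\bar d$ and variance $2\Tr(\Sigma_\epsilon^2)/n^2\to0$. Hence, $H^\T\epsilon/\sqrt n\cond\Normal(0,\sigma_\eta^2\bar d)$, and Slutsky's Theorem applies as before.
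\end{proof}

\subsection{Proofs for Section \ref{secvariance}}

\begin{proof}[Proof of Theorem \ref{thmvariance}]
Put $V=\sum_mw_m\norm{P_mY-\hat Y}^2$. For every $a\in\R^n$,
\begin{align*}
\sum_mw_m\norm{P_mY-a}^2=\norm{\hat Y-a}^2+V.
\end{align*}
Taking $a=0$ and $a=Y$, and using $\norm{Y-P_mY}^2=\norm{Y}^2-\norm{P_mY}^2$, we see that consecutive estimators in \eqref{eqthree} differ by exactly $V/n$. Taking $a=\mu$, Corollary \ref{cormain} with $\xi=\zeta=\epsilon$ gives $V=\op(\sqrt n)$. The same corollary gives $\norm{Y-\hat Y}^2=\norm{\epsilon}^2+\op(\sqrt n)$. Therefore, for all three choices,
\begin{align*}
n\hat\sigma_\mu^2=\sum_{i=1}^n(\mu_i^2+2\mu_i\epsilon_i)+\op(\sqrt n),
\qquad
n\hat\sigma_\epsilon^2=\sum_{i=1}^n\epsilon_i^2+\op(\sqrt n).
\end{align*}
Since $\mu_1^2$ and $\mu_1\epsilon_1$ are uncorrelated, both claims follow from the Central Limit Theorem.
\end{proof}

\end{document}
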